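\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\title{Tight minimum color degree bound for long properly colored paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected edge-colored graph, and let $\delta^c(G)$ be the smallest number of colors seen at a vertex of $G$. Lo conjectured that $G$ has a properly colored Hamilton cycle or a properly colored path of length $\lfloor 3\delta^c(G)/2\rfloor$, and proved this with the length replaced by $6\delta^c(G)/5-1$. We prove the conjecture whenever $\delta^c(G)$ exceeds an absolute constant, with no restriction on the order of $G$. The length is best possible.
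\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and let $c$ be an arbitrary coloring of its edges. A subgraph of $G$ is \textit{properly colored}, or \textit{proper} for short, if any two of its edges that share a vertex have different colors. The \textit{color degree} $d^c_G(v)$ counts the colors that appear at the vertex $v$, and $\delta^c(G)$ is the least color degree in $G$. The \textit{length} of a path is its number of edges. In this paper we determine, for all large $d$, how long a proper path is forced in a connected graph by the condition $\delta^c(G)\geq d$.

Without colors the answer goes back to Dirac \cite{Dirac}: a connected graph of minimum degree $d\geq 2$ has a Hamilton cycle or a path of length $2d$. For edge-colored graphs with $\delta^c(G)\geq d\geq 2$, Wang and Li \cite{WL} found a proper path of length $2d$ or a proper cycle of length at least $\lceil 2d/3\rceil+1$, and Lo \cite{Lo1} raised the cycle length to $d+1$. Lo also observed that the direct analog of Dirac's statement is false.

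\begin{example}[\cite{Lo1}]\label{ex}
Let $X$ be a clique on $d$ vertices whose edges have distinct colors, and let $Y$ be a non-empty independent set. Join each $x\in X$ to all of $Y$ in a new color $c_x$. The resulting graph is connected and has minimum color degree $d$. On a proper path or cycle, a vertex of $X$ has at most one neighbor in $Y$. Hence every proper path has length at most $\lfloor 3d/2\rfloor$, and there is no proper Hamilton cycle if $|Y|>d/2$.
\end{example}

He conjectured that this example is the worst one, and proved a weaker bound.

\begin{conj}[{\cite[Conjecture 1.9]{Lo1}}]\label{conj}
Every connected edge-colored graph $G$ contains a proper Hamilton cycle or a proper path of length $\lfloor 3\delta^c(G)/2\rfloor$.
\end{conj}

\begin{theorem}[\cite{Lo1}]\label{thm-Lo}
Every connected edge-colored graph $G$ contains a proper Hamilton cycle or a proper path of length at least $6\delta^c(G)/5-1$.
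\end{theorem}

Later progress concerns dense graphs. For graphs of order $n$, Lo \cite{Lo2} showed that $\delta^c(G)\geq 2n/3$ forces a proper $2$-factor. In \cite{Lo3} he used absorption and stability to show that, for fixed $\eps>0$ and large $n$, the condition $\delta^c(G)\geq (1/2+\eps)n$ forces a proper cycle of length at least $\min\{n,\lfloor 3\delta^c(G)/2\rfloor\}$. This confirms Conjecture \ref{conj} in that range. For graphs of arbitrary order we know of no improvement on Theorem \ref{thm-Lo}.

A related problem is Thomass\'e's conjecture that an oriented graph of minimum out-degree $d$ has a directed path of length $2d$. After a bound of $3d/2$ (see Cheng and Keevash \cite{CK}) and an asymptotic solution by Ren, Xue and Yang \cite{RXY}, a proof was recently given in \cite{Thom}. Directed paths become proper when each arc is colored by its head, but these colorings are special, and Example \ref{ex} shows that general colorings behave differently.

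Our main result is that Conjecture \ref{conj} holds for all large color degrees.

\begin{theorem}\label{main}
There is $d_0\in\Z^+$ such that every connected edge-colored graph $G$ with $\delta^c(G)\geq d_0$ contains a proper Hamilton cycle or a proper path of length $\lfloor 3\delta^c(G)/2\rfloor$.
\end{theorem}

The graph in Theorem \ref{main} may be very sparse. We obtain a dense problem by passing to the vertex set of a longest proper path. The price is that the degree condition survives only at the possible ends of such a path. The next theorem says that this is enough.

\begin{theorem}\label{local}
There is $n_0\in\Z^+$ with the following property. Let $G$ be an edge-colored graph of order $n\geq n_0$ that has a proper Hamilton path. If both ends of every proper Hamilton path of $G$ have color degree at least $2n/3$, then $G$ has a proper Hamilton cycle.
\end{theorem}

The proof follows the strategy that Czygrinow and Yuan \cite{CY} used for rainbow connectivity, which builds on work of Czygrinow, Molla and Nagle \cite{CMN}. The coloring is encoded by a digraph in which the arcs leaving a vertex have distinct colors. The double arcs form a graph in which color conflicts are easy to avoid, and the remaining arcs form an oriented graph, which has density at most one half. One then studies a reduced graph of bounded size and finds either the desired subgraph or an extremal configuration. In our setting the subgraph must be spanning, and many vertices may have small degree. We therefore define the auxiliary graphs relative to a Hamilton path, and use the reduced graph to cut this path and reassemble it.

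Together with Example \ref{ex}, Theorem \ref{main} gives the exact answer for every order.

\begin{cor}
Let $n>d\geq d_0$. The largest $\ell$ such that every connected edge-colored graph $G$ of order $n$ with $\delta^c(G)\geq d$ has a proper path of length $\ell$ is $\min\{n-1,\lfloor 3d/2\rfloor\}$.
\end{cor}
\begin{proof}
A proper Hamilton cycle contains a proper path of length $n-1$, so Theorem \ref{main} gives the lower bound. Example \ref{ex} with $|Y|=n-d$ gives the upper bound.
\end{proof}

Section \ref{prelim} defines the auxiliary graphs and the extremal configuration, and Section \ref{sample} constructs the reduced graph. Sections \ref{non} and \ref{ext} treat the non-extremal and the extremal case. The two theorems are deduced in Section \ref{final}.

\section{Preliminaries}\label{prelim}

Let $G=(V,E)$ be an edge-colored graph of order $n$. A vertex $v$ is \textit{rich} if $d^c_G(v)\geq 2n/3$. We call $G$ \textit{critical} if it has a proper Hamilton path, the ends of all its proper Hamilton paths are rich, and it has no proper Hamilton cycle. Until the end of Section \ref{ext} we fix a critical graph $G$ and a proper Hamilton path $P=v_1\dots v_n$. We use constants
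\[
1/n\ll 1/k\ll \eps\ll \eta=10^{-4},
\]
chosen from right to left.

Give every vertex $v_i$ two \textit{ports}, $v_i^-$ and $v_i^+$. The edge $v_iv_{i+1}$ \textit{occupies} the ports $v_i^+$ and $v_{i+1}^-$, and we call these two ports \textit{mates}. The unoccupied ports $v_1^-$ and $v_n^+$ are \textit{terminal}, and we declare them to be mates as well. Write $\bar p$ for the mate of $p$, and let $\overline K:=\{\bar p:p\in K\}$ for a set $K$ of ports. A port is \textit{rich} if its vertex is rich. A color is \textit{forbidden} at a port if it is the color of the edge occupying the other port of the same vertex.

\begin{defn}
Let $H$ be the graph on the $2n$ ports in which a port $p$ of $u$ and a port $q$ of $v$ are adjacent if $uv\in E$ and $c(uv)$ is forbidden at neither $p$ nor $q$. For a set $A$ of ports, let $N(A)$ be the set of ports that have an $H$-neighbor in $A$.
\end{defn}

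Splitting vertices is a standard way to translate questions on proper paths into questions on matchings; see \cite[Chapter 16]{BG}. We use it as follows. Let $C$ be a set of pairwise disjoint edges of $P$ that avoid $v_1$ and $v_n$. A port is \textit{open} if it is terminal or is occupied by an edge of $C$. Given a matching $L$ of $H$ on the open ports, let $P(C,L)$ be obtained from $P-C$ by adding the edges of $G$ that correspond to $L$.

\begin{fact}\label{fact-rewire}
The graph $P(C,L)$ is proper. A vertex has degree one in it if it has an unmatched open port, and degree two otherwise.
\end{fact}
\begin{proof}
A vertex has at most one open port. If it has one, then it lies on exactly one edge of $P-C$, and the color of this edge is forbidden at the open port.
\end{proof}

Next we adapt the digraph and the graph of double arcs from \cite{CY} to the path $P$.

\begin{defn}
For every rich vertex $u$, and every color that appears at $u$ but not on an edge of $P$ at $u$, select one edge $uv$ of that color and create the arc $u\to v$. Let $D$ be the resulting digraph on $V$. Let $G^*$ be the graph of all pairs $uv$ such that both $u\to v$ and $v\to u$ are in $D$.
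\end{defn}

\begin{fact}\label{fact-D}
\begin{enumerate}[label=(\alph*)]
\item Every rich vertex has out-degree at least $2n/3-2$ in $D$.
\item If $u\to v$, then some port of $v$ is adjacent in $H$ to both ports of $u$.
\item If $uv\in E(G^*)$, then both ports of $v$ are adjacent in $H$ to both ports of $u$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) is clear. If $u\to v$, then $c(uv)$ is forbidden at no port of $u$, which gives (c). Since $P$ is proper, $c(uv)$ is forbidden at no more than one port of $v$, which gives (b).
\end{proof}

There is one extremal configuration. In it, $P$ resembles a longest path of Example \ref{ex}.

\begin{defn}\label{def-ext}
We call $G$ \textit{extremal} if there are a set $M$ of $m\geq(1/3-\eta)n$ edges of $P$, with vertex set $X$, and a set $Y\subseteq V\setminus X$ such that the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item Every $xx'\in M$ is the middle edge of a subpath $yxx'y'$ of $P$ with $y,y'\in Y$.
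\item For $x\in X$ let $c_x$ be the color of the edge of $P$ that joins $x$ to $Y$, and for $y\in Y$ let
\[
\Gamma(y):=\{x\in X: y\to x \text{ and } c(yx)=c_x\}.
\]
Then $|\Gamma(y)|\geq n/10$ for every $y\in Y$.
\item Every $x\in X$ lies in $\Gamma(y)$ for at least $|V\setminus X|-\eta n$ vertices $y\in Y$.
\end{enumerate}
\end{defn}

\section{Sampling lemmas}\label{sample}

The reduced graphs in \cite{CY} come from the regularity lemma. We need a complete blow-up of the whole reduced graph, so we obtain ours from a random sample and a theorem of Erd\H{o}s. Blow-ups of typical samples were used to find spanning structures by Lang \cite{Lang}.

For $3\leq j\leq n-2$, the \textit{window} of $v_j$ is the path $v_{j-1}v_jv_{j+1}$. Its edges occupy the four ports $v_{j-1}^+,v_j^-,v_j^+,v_{j+1}^-$. A \textit{sample} is a sequence $(w_1,\dots,w_k)$ of vertices from $\{v_3,\dots,v_{n-2}\}$. Given a sample, we give the four ports of the window of $w_i$ the \textit{labels} $(i,1),\dots,(i,4)$, in the order above, and say that these labels have \textit{index} $i$. The terminal ports get two further labels, which have no index. Let $\Lambda$ be the set of all $4k+2$ labels and let $\Lambda_0:=[k]\times[4]$. Taking mates defines an involution $\lambda\mapsto\bar\lambda$ of $\Lambda_0$, which exchanges $(i,1)$ with $(i,2)$ and $(i,3)$ with $(i,4)$.

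When a sample is fixed, we let each label stand for its port. The \textit{reduced graph} $R$ of the sample has vertex set $\Lambda$. Two labels are adjacent in $R$ if their ports are adjacent in $H$, except that labels with the same index are never adjacent, and neither are the two terminal labels.

For a set $A$ of ports, let
\[
Z(A):=\big\{q\in\overline{N(A)}: q \text{ is not rich, or } |N(\{q\})\setminus N(A)|>\eps n\big\}.
\]
Put $r:=\lfloor 2/\eps\rfloor+1$. A sample is \textit{typical} if it has the following two properties.
\begin{enumerate}[label=(T\arabic*)]
\item For any two rich labels, possibly equal, there is $i\in[k]$ such that each of them has an $R$-neighbor of index $i$.
\item Let $A,A'\subseteq\Lambda$ have size at most $r$, and let $S$ be $Z(A)$ or $\overline{N(A)}\cap N(A')$. If $|S|\geq\eps n$, then $S$ contains a port of some $w_i$ such that no label in $A\cup A'$ has index $i$.
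\end{enumerate}

\begin{lemma}\label{lem-typical}
At least half of all samples are typical.
\end{lemma}
\begin{proof}
Choose $w_1,\dots,w_k$ independently and uniformly. Properties (T1) and (T2) consist of at most $3(4k+3)^{2r}$ requirements, each of which names at most $2r$ labels. Fix a requirement and expose the vertices $w_i$ that determine the ports of its labels.

Two rich vertices have at least $n/3-4$ common out-neighbors in $D$. By Fact \ref{fact-D}(b), a requirement in (T1) is met if an unexposed $w_i$ is one of them. In (T2), the set $S$ is now determined, and if $|S|\geq \eps n$, then at least $\eps n/2$ vertices have a port in $S$. So, unless the requirement is vacuous, each unexposed $w_i$ meets it with probability at least $\eps/3$. The probability that some requirement fails is thus at most $3(4k+3)^{2r}(1-\eps/3)^{k-2r}<1/2$.
\end{proof}

\begin{theorem}[Erd\H{o}s \cite{Erdos}]\label{thm-Erdos}
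Let $k,N'\in\Z^+$ and $\rho>0$. If $U$ is a sufficiently large finite set and $\mathcal F\subseteq U^k$ satisfies $|\mathcal F|\geq\rho|U|^k$, then $U_1\times\dots\times U_k\subseteq\mathcal F$ for some sets $U_1,\dots,U_k\subseteq U$ of size $N'$.
\end{theorem}

Set $b:=6|\Lambda|^2$ and $N_0:=(|\Lambda|^2b+1)(b+1)$. Both numbers depend only on $k$.

\begin{lemma}\label{lem-blowup}
There are sets $V_1,\dots,V_k\subseteq\{v_3,\dots,v_{n-2}\}$ of size $N_0$ such that
\begin{enumerate}[label=(\roman*)]
\item all samples in $V_1\times\dots\times V_k$ are typical, have the same reduced graph $R$, and have the same rich labels;
\item there are disjoint subpaths $P_1,\dots,P_k$ of $P$ such that the windows of the vertices of $V_i$ are pairwise vertex-disjoint and lie in $P_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of choices for the reduced graph and the set of rich labels depends only on $k$. So Lemma \ref{lem-typical} and Theorem \ref{thm-Erdos} give sets $U_1,\dots,U_k$ of size $3k(N_0+1)$ that satisfy (i). In each $U_i$ keep $k(N_0+1)$ vertices whose positions on $P$ are congruent modulo $3$.

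Walk along $P$ until $N_0+1$ vertices of some $U_i$ have been seen, and let $V_i$ consist of the first $N_0$ of them. Discard $U_i$ and the part of $P$ traversed so far, and repeat. In each round every remaining set loses at most $N_0+1$ vertices, so all $k$ sets are served. The chosen vertices are at distance at least three from each other on $P$, and the sets $V_i$ do not interleave. This gives (ii).
\end{proof}

From now on $V_1,\dots,V_k$ and $R$ are fixed, and the four ports in the window of every vertex of $V_i$ carry the labels $(i,1),\dots,(i,4)$. By (i), \textit{any two ports whose labels are adjacent in $R$ are adjacent in $H$}.

\section{The Non-extremal Case}\label{non}

In this section we show that the critical graph $G$ must be extremal. We first work in the reduced graph and then transfer the outcome to $H$.

Let $\vec R$ be the digraph on $\Lambda$ with an arc $\lambda\Rightarrow\mu$ whenever $\mu\in\Lambda_0$ and $\lambda\bar\mu\in E(R)$. Such an arc describes the following move: cut an edge whose ports have labels $\bar\mu$ and $\mu$, and join an end port with label $\lambda$ to the former, so that the latter becomes an end port. This is a P\'osa rotation \cite{Posa} if the result is connected, but it may also split off a cycle. We use the blow-up to merge these cycles back. A set of labels is \textit{closed} if no arc of $\vec R$ leaves it.

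\begin{lemma}\label{lem-closed}
There are non-empty closed sets $K_1,K_2\subseteq\Lambda_0$ of rich labels, possibly equal, such that no label of $K_1$ is adjacent in $R$ to a label of $K_2$.
\end{lemma}
\begin{proof}
A \textit{rewiring} is a pair $(C,L)$ of the following form. The set $C$ consists of edges from the windows of vertices in $V_1\cup\dots\cup V_k$, at most one from each window, and $L$ is a matching on the open ports in which matched ports have $R$-adjacent labels. By Fact \ref{fact-rewire}, $P(C,L)$ is proper.

Let $\cS_j$ be the set of pairs $(\lambda,\mu)$ for which there is a rewiring with $|C|\leq jb$ such that $P(C,L)$ is a Hamilton path and its two unmatched open ports have labels $\lambda$ and $\mu$. Since $G$ is critical, both labels of such a pair are rich. The sets $\cS_j\subseteq\Lambda^2$ are non-empty and increasing, so $\cS_j=\cS_{j+1}$ for some $j\leq|\Lambda|^2$. Call this set $\cS$.

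Let $\rho(\lambda)$ be the number of labels reachable from $\lambda$ in $\vec R$, including $\lambda$. Choose $(s,t)\in\cS$ with $\rho(s)+\rho(t)$ minimum, and let $K_1$ and $K_2$ be the strong components of $\vec R$ that contain $s$ and $t$, respectively. By minimality,
\begin{equation}\label{eq-min}
\text{if $(s',t')\in\cS$, $s$ reaches $s'$, and $t$ reaches $t'$, then $s'\in K_1$ and $t'\in K_2$.}
\end{equation}
Let $Q$ be a Hamilton path witnessing $(s,t)\in\cS_j$, and let $p_s$ and $p_t$ be its unmatched ports. At most $jb$ windows have been cut. By the choice of $N_0$, each $P_i$ has a subpath $I_i$ that contains no cut edge and contains the windows of $b$ vertices of $V_i$. Thus $I_1,\dots,I_k$ are disjoint subpaths of both $P$ and $Q$. If we extend the rewiring by at most $b$ cuts in these windows and obtain a Hamilton path, then its pair of labels lies in $\cS_{j+1}=\cS$.

\begin{claim}\label{claim1}
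Both $K_1$ and $K_2$ have at least two labels, and there is $i_0\in[k]$ such that each of them contains a label of index $i_0$.
\end{claim}

\begin{claim}\label{claim2}
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\in K_2$ and $\alpha\Rightarrow\beta$, then $(s,\beta)\in\cS$. If $\alpha\in K_1$ and $\alpha\Rightarrow\beta$, then $(\beta,t)\in\cS$.
\item If $\alpha\in K_2$ and $\alpha'\in K_1$ are adjacent in $R$, then $G$ has a proper Hamilton cycle.
\end{enumerate}
\end{claim}

We prove the claims below. By Claim \ref{claim2}(a) and (\ref{eq-min}), the sets $K_1$ and $K_2$ are closed. By Claim \ref{claim1}, each of their labels has an in-neighbor in its own strong component. So it lies in $\Lambda_0$, and by Claim \ref{claim2}(a) it occurs in a pair of $\cS$ and is rich. Since $G$ is critical, Claim \ref{claim2}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim1}]
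By (T1) there are labels $\sigma,\tau$ with a common index $i_0$ such that $t\sigma,s\tau\in E(R)$. Then $t\Rightarrow\bar\sigma$ and $s\Rightarrow\bar\tau$. Also $\bar\sigma\neq t$ and $\bar\tau\neq s$, because adjacent labels never share an index. It suffices to show that $\bar\tau\in K_1$ and $\bar\sigma\in K_2$.

Traverse $Q$ from $p_s$ to $p_t$ and take two of the windows in $I_{i_0}$. Let $p_\sigma$ be the port with label $\sigma$ in the earlier one, and let $p_\tau$ be the port with label $\tau$ in the later one. Deleting the edges that occupy these ports splits $Q$ into three consecutive paths $Q_1,Q_2,Q_3$. The port $p_\sigma$ is on $Q_1$ or $Q_2$, and $p_\tau$ is on $Q_2$ or $Q_3$.

Suppose that $p_\sigma$ is on $Q_1$ and $p_\tau$ is on $Q_3$. Cutting only the first edge and matching $p_t$ with $p_\sigma$ gives a Hamilton path, so $(s,\bar\sigma)\in\cS$. Symmetrically, $(\bar\tau,t)\in\cS$. In the other three cases, cut both edges, and match $p_t$ with $p_\sigma$ and $p_s$ with $p_\tau$. The two new edges join two different pairs of the paths $Q_1,Q_2,Q_3$. So the result is a Hamilton path, and $(\bar\tau,\bar\sigma)\in\cS$. In all cases (\ref{eq-min}) gives what we need.
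\end{proof}

\begin{proof}[Proof of Claim \ref{claim2}]
To \textit{realize} a walk $\lambda_0\Rightarrow\dots\Rightarrow\lambda_h$, we cut, for every $i\in[h]$, an edge of a new window whose ports $\bar p_i,p_i$ have labels $\bar\lambda_i,\lambda_i$, and we match $\bar p_i$ with $p_{i-1}$. A closed walk can be realized \textit{cyclically}, with $p_0:=p_h$. A walk starting at $s$ or $t$ can be realized \textit{from the end}, with $p_0:=p_s$ or $p_0:=p_t$. This leaves its last port $p_h$ unmatched.

By Claim \ref{claim1}, each of $K_1,K_2$ has a closed walk of positive length at most $|\Lambda|^2$ that visits all of its labels. Realize each of these two walks twice, cyclically. For (a), where by symmetry we treat only $\alpha\in K_2$, also realize from the end a path from $t$ to $\alpha$ in $K_2$ followed by the arc $\alpha\Rightarrow\beta$. The cut made for this last arc is the \textit{extra cut}. For (b), realize instead a path from $t$ to $\alpha$ in $K_2$ and a path from $s$ to $\alpha'$ in $K_1$, from $p_t$ and $p_s$ respectively, and match their last ports. In (b) there is no extra cut. All other new cuts are \textit{main cuts}. In total we make at most $b$ new cuts.

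The \textit{kind} of a cut is the pair $\{\lambda,\bar\lambda\}$ of labels of its ports. Each index has two kinds. Because the closed walks were realized twice, every kind that occurs among the main cuts occurs there at least twice. We choose the windows so that along each $I_i$ the main cuts of one kind come first, then the main cuts of the other kind, and then the extra cut if it has index $i$.

Let $\Pi$ consist of $p_s$, $p_t$ and the ports of the new cuts. We have constructed a matching on $\Pi$. In (a) it misses exactly two ports, with labels $s$ and $\beta$, and in (b) it is perfect. Among all matchings on $\Pi$ with the same multiset of matched label pairs, choose one for which the resulting graph $Q'$ has the fewest components. The rewiring that produced $Q$ is kept unchanged. By Fact \ref{fact-rewire}, at most one component of $Q'$ is a path and the others are cycles. It remains to show that $Q'$ is connected.

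First, \textit{ports of $\Pi$ with the same label lie in the same component}. Suppose that $p$ and $p'$ do not. One of them, say $p$, is on a cycle, so it is matched with a port $q$. If $p'$ is matched with $q'$, replace $pq,p'q'$ by $pq',p'q$. If $p'$ is unmatched, replace $pq$ by $p'q$. This keeps the multiset of label pairs and merges the two components, a contradiction.

Next, two consecutive main cuts of the same kind $\{\lambda,\bar\lambda\}$ bound an uncut subpath of $P$ whose open ports have labels $\lambda$ and $\bar\lambda$. So all ports of $\Pi$ with these two labels lie in one component. In particular, \textit{the two endpoints of every main cut lie in the same component}. In (b), every edge of $Q$ is an edge of $Q'$ or a main cut, so $Q'$ is connected.

In (a), deleting the extra cut from $Q$ leaves two paths, one containing $p_s$ and the other $p_t$. By the previous paragraph, the vertices of each of them lie in one component of $Q'$. For every arc $\lambda\Rightarrow\mu$ of the closed walk in $K_2$, some port with label $\lambda$ is matched with a port with label $\bar\mu$. Hence all ports of $\Pi$ with labels in $K_2$ lie in one component. By Claim \ref{claim1}, the component of $p_t$ therefore contains the endpoints of a main cut in $I_{i_0}$. The same holds for $p_s$. All main cuts in $I_{i_0}$ lie on the same side of the extra cut, so $p_s$ and $p_t$ lie in the same component. Thus $Q'$ is connected.
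\end{proof}

We now return to $H$. A \textit{leak} of a set $K$ of ports is an ordered pair $(p,q)$ with $p\in K$, $q\notin\overline K$ and $pq\in E(H)$. The next proof recovers a global set from a few elements of the sample, as is common in property testing \cite{GGR}.

\begin{lemma}\label{lem-transfer}
There is a set $K$ of rich ports with $n/2\leq|K|\leq 1.1n$ that has at most $4\eps n^2$ leaks.
\end{lemma}
\begin{proof}
Fix a sample in $V_1\times\dots\times V_k$, and let $K_1,K_2$ be given by Lemma \ref{lem-closed}. For $i=1,2$ we build $A_i\subseteq K_i$. Start with one label, and keep adding a label of $K_i$ whose port has more than $\eps n$ neighbors outside $N(A_i)$, as long as one exists. There are $2n$ ports, so $|A_i|\leq r$.

Let $q$ be a label in $\Lambda_0$ whose index does not occur in $A_1\cup A_2$, and suppose that its port lies in $\overline{N(A_i)}$. Then $\bar q$ has an $R$-neighbor in $A_i$, so $q\in K_i$ because $K_i$ is closed. Hence $q\notin Z(A_i)$. Moreover $q\notin N(A_{3-i})$, since $R$ has no edge between $K_1$ and $K_2$. By (T2), each of the sets
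\[
Z(A_1),\qquad Z(A_2),\qquad \overline{N(A_1)}\cap N(A_2)
\]
has fewer than $\eps n$ elements. The last bound gives $|N(A_1)|+|N(A_2)|\leq(2+\eps)n$, so $|N(A_i)|\leq1.1n$ for some $i$. Also $|N(A_i)|\geq 2n/3-2$ by Fact \ref{fact-D}. Let $K:=\overline{N(A_i)}\setminus Z(A_i)$. This set has the required size, and each of its ports is rich and has at most $2\eps n$ neighbors outside $\overline K$.
\end{proof}

Put $\theta:=\sqrt{8\eps}$. The following count is where we separate $G^*$ from the oriented part of $D$.

\begin{lemma}\label{lem-count}
Let $K$ be a set of at least $n/5$ rich ports with at most $\theta^2n^2$ leaks. Let $U$ be the set of vertices with a port in $K$, and for $i=1,2$ let $B_i$ be the set of vertices with exactly $i$ ports in $\overline K$. Put $B:=B_1\cup B_2$ and $T:=U\cap B_1$. Then
\[
|B|-|T|/2\geq 2n/3-2\theta n.
\]
\end{lemma}
\begin{proof}
Call an arc $u\to v$ with $u\in U$ \textit{leaking} if $v\notin B$, or if $v\in B_1$ and $uv\in E(G^*)$. By Fact \ref{fact-D}(b) and (c), such an arc gives a leak from a port of $u$ to a port of $v$. So at most $\theta^2n^2$ arcs are leaking. The other arcs leaving vertices of $U$ end in $B$, and those inside $T$ form an oriented graph. Therefore
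\[
|T|(2n/3-2)\leq |T|(|B|-|T|)+|T|^2/2+\theta^2n^2,
\]
which proves the lemma if $|T|\geq\theta n$. Also $|U|(2n/3-2)\leq|U||B|+\theta^2n^2$ and $|U|\geq n/10\geq\theta n$. So $|B|\geq 2n/3-2-\theta n$, which proves the lemma if $|T|<\theta n$.
\end{proof}

\begin{lemma}\label{lem-nonext}
The critical graph $G$ is extremal.
\end{lemma}
\begin{proof}
Take $K$ from Lemma \ref{lem-transfer} and let $S:=K\setminus\overline K$. In the notation of Lemma \ref{lem-count} we have $|K|=|\overline K|=2|B|-|T|-|B_1\setminus T|$. Every vertex of $B_1\setminus T$ has a port in $\overline K\setminus K=\overline S$. Hence
\[
|S|\geq|B_1\setminus T|\geq 4n/3-4\theta n-1.1n\geq n/5.
\]
Let $(p,q)$ be a leak of $S$. If $q\notin\overline K$, then $(p,q)$ is a leak of $K$. Otherwise $q\in K$, and $(q,p)$ is a leak of $K$. So $S$ has at most $8\eps n^2=\theta^2n^2$ leaks.

From now on $U,B_1,B_2,B,T$ denote the sets of Lemma \ref{lem-count} for $S$ in place of $K$. Let $Y_0$ be the set of vertices with both ports in $S$, and put
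\[
Y_1:=U\setminus(Y_0\cup T),\qquad X_0:=B_1\setminus T,\qquad W:=V\setminus(U\cup B).
\]
Since $S\cap\overline S=\emptyset$, the sets $Y_0,Y_1,T,X_0,B_2,W$ partition $V$. From $|S|=|\overline S|$ we get $2|Y_0|+|Y_1|=|X_0|+2|B_2|$, and so
\[
n=\frac32\Big(|X_0|+|B_2|+\frac{|T|}2\Big)+\frac{|B_2|}2+\frac{|Y_1|}2+\frac{|T|}4+|W|.
\]
By Lemma \ref{lem-count} the first term is at least $n-3\theta n$. Thus at most $12\theta n$ vertices lie outside $X_0\cup Y_0$, and
\[
|X_0|=2n/3+O(\theta n),\qquad |Y_0|=n/3+O(\theta n).
\]
Here and below the implicit constants are absolute.

For $x\in X_0\setminus\{v_1,v_n\}$, let $c_x$ be the color of the edge that occupies the port of $x$ in $\overline S$. This is the color forbidden at the other port of $x$. For such an $x$ and for $y\in Y_0$, call $(y,x)$ \textit{nice} if $y\to x$ and $c(yx)=c_x$. An arc $y\to x$ with $c(yx)\neq c_x$ gives a leak of $S$, and so does an arc from $Y_0$ to $V\setminus B$. Since $|B\setminus X_0|=O(\theta n)$, Fact \ref{fact-D}(a) shows that there are at least $|Y_0|(2n/3-2)-O(\theta n^2)$ nice pairs. So only $O(\theta n^2)$ pairs in $Y_0\times X_0$ are not nice.

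Let $Y$ be the set of vertices of $Y_0$ that are in at least $n/2$ nice pairs. Let $X_1$ be the set of vertices of $X_0$ that form a nice pair with all but at most $\eta n/2$ vertices of $Y_0$. Then the set $V_0:=(V\setminus(X_1\cup Y))\cup\{v_1,v_n\}$ has size $O(\theta n/\eta)$. Let $M$ consist of the middle edges of all subpaths $yxx'y'$ of $P$ with $x,x'\in X_1$ and $y,y'\in Y$, and let $X$ be its vertex set.

Consider $x\in X_1$ at distance more than two from $V_0$ on $P$. One port of $x$ is in $\overline S$, so the neighbor of $x$ on that side has a port in $S$ and belongs to $Y$. The other port of $x$ is outside $S\cup\overline S$, and so is its mate. Hence the neighbor $x'$ on that side belongs to $X_1$. The remaining port of $x'$ is in $\overline S$, so the vertex after $x'$ belongs to $Y$. Thus $x\in X$.

It follows that $|X_0\setminus X|$ and $|V\setminus(X\cup Y)|$ are $O(\theta n/\eta)$, and so both are at most $\eta n/2$. For $x\in X$ the port facing $Y$ is the one in $\overline S$, so $c_x$ agrees with Definition \ref{def-ext}. Therefore $|M|\geq(1/3-\eta)n$, and (E1)--(E3) hold.
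\end{proof}

\section{The Extremal Case}\label{ext}

Let $M,m,X,Y$ and $\Gamma$ be as in Definition \ref{def-ext}, and put $G':=G-X$. By (E1), $M$ is a matching and $P-X$ has exactly $m+1$ components. In particular $m<n/3$. For $x\in X$, let $x'$ be its partner in $M$. We would like to cover $G'$ by $m$ proper paths and link them into a cycle with the edges of $M$. We first justify the linking and then show that one path can be saved.

\subsection{Linking paths}

We use the theorem of Ghouila-Houri \cite{GH}: a strongly connected digraph on $h\geq2$ vertices in which $d^+(v)+d^-(v)\geq h$ for every $v$ has a Hamilton cycle.

\begin{lemma}\label{lem-link}
Let $h$ be sufficiently large, and let $J$ be a bipartite graph with classes $A$ and $B$, each partitioned into $h$ pairs. Suppose that every vertex of $A$ has at least $h/10$ neighbors, and every vertex of $B$ has at most $h/100$ non-neighbors in $A$. Then $J$ has a perfect matching that forms a single cycle together with the $2h$ pairs.
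\end{lemma}
\begin{proof}
In each pair call one vertex the entrance and the other the exit. Do this arbitrarily in $A$, and independently at random in $B$. By the Chernoff bound we may assume that every vertex of $A$ is adjacent to at least $h/30$ entrances and at least $h/30$ exits. As $h/30+99h/100\geq h$, Hall's theorem gives a perfect matching between the exits of $A$ and the entrances of $B$. With the pairs, it forms $h$ paths, each from an entrance of $A$ to an exit of $B$.

Draw an arc from one of these paths to another if the last vertex of the former is adjacent to the first vertex of the latter. This digraph has minimum out-degree at least $99h/100-1$ and minimum in-degree at least $h/30-1$. The sum of these numbers is at least $h$, so the digraph is strongly connected and has a Hamilton cycle. This cycle supplies the rest of the matching.
\end{proof}

\begin{defn}
A vertex $v$ of $G'$ is \textit{good} if it has a set $\Gamma(v)\subseteq X$ of at least $n/10$ neighbors such that the colors $c(vx)$, $x\in\Gamma(v)$, are distinct and $c(vx)\neq c(xx')$ for each $x\in\Gamma(v)$.
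\end{defn}

Every $y\in Y$ is good, and for it we keep the set $\Gamma(y)$ from (E2). We fix a set $\Gamma(v)$ for each other good vertex.

A \textit{cover} is a spanning subgraph of $G'$ whose components are proper paths. Each component has two \textit{ends}, and an isolated vertex carries both ends of its component. An end is good if its vertex is good, and a cover is good if all its ends are. A cover with at least $m-1$ components has at most $n-3m+1\leq3\eta n+1$ edges, and so at most $6\eta n+2$ non-isolated vertices.

\begin{fact}\label{fact-extend}
Let $F$ be a cover with at least $m-1$ components, and let $v$ be a vertex of degree one in $F$ that is rich but not good. Then there are at least two isolated vertices $u$ of $F$ such that $vu\in E$ and $F+vu$ is a cover.
\end{fact}
\begin{proof}
Since $v$ is not good, the edges from $v$ to $X$ carry fewer than $n/10$ colors that do not appear on $M$. So $d^c_{G'}(v)\geq 2n/3-m-n/10\geq n/5$. At most $6\eta n+2$ of these colors appear on edges from $v$ to non-isolated vertices, and any other color gives a suitable $u$.
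\end{proof}

\begin{lemma}\label{lem-covers}
\begin{enumerate}[label=(\alph*)]
\item No good cover has $m$ components.
\item No good cover has $m-1$ components.
\item Let $F$ be a cover with $m+1$ components, and suppose that all its ends are good except possibly one specified end, at a vertex $v$. Then $v$ is rich and good.
\item The cover $P-X$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
For a cover $F$ with at least $m-1$ components, define a bipartite graph $J$ as follows. The class $A$ consists of the ends of $F$, paired by components, and $B:=X$, paired by $M$. An end at a good vertex $v$ is adjacent to those $x\in\Gamma(v)$ for which $c(vx)$ is not the color of an edge of $F$ at $v$. Adding any matching of $J$ to $F\cup M$ gives a proper subgraph of $G$. Every good end has at least $n/10-1$ neighbors. By (E3), every $x\in X$ has at most $2\eta n+(6\eta n+2)$ non-neighbors. These bounds are strong enough for Lemma \ref{lem-link} to apply, with $h\in\{m-1,m\}$, after each of the small changes made below.

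(a) Otherwise Lemma \ref{lem-link} gives a proper Hamilton cycle of $G$.

(b) Let $F$ be such a cover. Add to $A$ a dummy pair joined to all of $X$, apply Lemma \ref{lem-link}, and delete the dummy pair. This gives a proper Hamilton path with both ends in $X$, so some $x\in X$ is rich. By (E3), the edges from $x$ to $G'$ carry at most $\eta n+1$ colors. As $2n/3>\eta n+1+m$, there is an edge $xz$ with $z\in X$ whose color does not appear on $M$. Then $x'xzz'$ is a proper path. In the original graph $J$, delete $x$ and $z$ and let the pair $\{x',z'\}$ represent this path. Now Lemma \ref{lem-link} with $h=m-1$ gives a proper Hamilton cycle, a contradiction.

(c) Take an isolated vertex $y\neq v$ of $F$; it is good. Delete its two ends from $J$, and change the neighborhood of the specified end to $\Gamma(y)$. Lemma \ref{lem-link} matches this end with some $x\in\Gamma(y)$. Using the edge $xy$ in place of this matching edge, we obtain a proper Hamilton path from $v$ to $y$. So $v$ is rich. If $v$ is not good, then it carries only one end, and Fact \ref{fact-extend} gives a good cover with $m$ components. This contradicts (a).

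(d) By (E1), every isolated vertex of $P-X$ is in $Y$, and so is every vertex of degree one other than $v_1$ and $v_n$. These two vertices are rich. If one or both of them are not good, use Fact \ref{fact-extend} to join each such vertex to its own isolated vertex. The result is a good cover with $m$ or $m-1$ components, contrary to (a) or (b).
\end{proof}

\subsection{Saving a path}

\begin{lemma}\label{lem-ext}
The critical graph $G$ is not extremal.
\end{lemma}
\begin{proof}
Suppose that it is. By Lemma \ref{lem-covers}(d) there is a good cover with $m+1$ components. Choose one, $F$, with the fewest isolated vertices. It has $f:=n-3m-1$ edges, and by Lemma \ref{lem-covers}(a),
\begin{equation}\label{eq-max}
\text{no good cover has $f+1$ edges.}
\end{equation}
By Lemma \ref{lem-covers}(c), every vertex $v$ that carries an end of $F$ is rich, and so
\begin{equation}\label{eq-deg}
d^c_{G'}(v)\geq 2n/3-2m=2(f+1)/3.
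\end{equation}

Fix an isolated vertex $y$ of $F$. Let $w$ be a vertex of degree one in $F$, with neighbor $u$. Call $w$ \textit{loose} if $uy\in E$ and $F-uw+uy$ is proper. We \textit{mark} all loose vertices, except that in a single-edge component with two loose vertices we mark only one. A component with at least one edge has \textit{type} $0$, $1$ or $2$ according to its number of marked vertices. Let $z_i$ be the number of components of type $i$.

We first bound the color degree of $y$. Let $u$ be a neighbor of $y$ in $G'$. By (\ref{eq-max}), $u$ is not isolated in $F$. Let $uw$ be the edge of $F$ at $u$ with color $c(uy)$ if there is one, and any edge of $F$ at $u$ otherwise. Then $F-uw+uy$ is a cover with $m+1$ components. Its only new end is at $w$, so it is good by Lemma \ref{lem-covers}(c). Since $y$ is no longer isolated, the choice of $F$ forces $w$ to become isolated. So $w$ is loose. In addition, if $uw$ is a whole component of $F$, then $c(uy)=c(uw)$ by (\ref{eq-max}).

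Thus the edges from $y$ carry no color to a component of type $0$, at most one color to a component of type $1$, and at most $\min\{2,j-1\}\leq 2j/3$ colors to a component of type $2$ with $j$ edges. It follows that
\begin{equation}\label{eq-y}
d^c_{G'}(y)\leq z_1+2z_2,
\end{equation}
and also that $d^c_{G'}(y)\leq z_1+2(f-z_1)/3$. Comparing the latter with (\ref{eq-deg}) gives $z_1\geq2$.

Let $T$ consist of the unmarked end vertex of each component of type $1$, so $|T|=z_1$. Call an ordered pair $(v,u)$ \textit{free} if $v\in T$, $vu\in E(G')$, and $c(vu)$ differs from the color of the edge of $F$ at $v$. We count the free pairs according to the position of $u$.
\begin{enumerate}[label=(\roman*)]
\item The vertex $u$ is not isolated in $F$, as otherwise $F+vu$ contradicts (\ref{eq-max}).

\item The vertex $u$ is not marked. Otherwise let $u^*$ be its neighbor in $F$. Then $u^*\neq v$ because $(v,u)$ is free, and $F-u^*u+u^*y+vu$ contradicts (\ref{eq-max}).

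\item If $u\in T$, then $(v,u)$ and $(u,v)$ are not both free, as otherwise $F+vu$ contradicts (\ref{eq-max}). So at most $z_1(z_1-1)/2$ free pairs have $u\in T$.

\item For a component of type $1$ or $2$ with $j$ edges, at most $z_1(j-1)$ free pairs have $u$ in its interior.

\item For a component of type $0$ with $j$ edges, at most $z_1j$ free pairs have $u$ in that component. To see this, assign each such pair $(v,u)$ to an edge $e$ of $F$ at $u$ for which $F-e+vu$ is proper. Suppose that $(v,u)$ and $(\tilde v,w)$ are both assigned to $e=uw$, with $v\neq\tilde v$. Since $v$, $\tilde v$ and $e$ lie in three different components, $F-e+vu+\tilde vw$ is a good cover, contrary to (\ref{eq-max}). So the pairs assigned to $e$ all have the same second vertex or all have the same first vertex. Their number is at most $\max\{z_1,2\}=z_1$.
\end{enumerate}
Hence there are at most $z_1(z_1-1)/2+z_1(f-z_1-z_2)$ free pairs. By averaging, some $v\in T$ satisfies
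\[
d^c_{G'}(v)\leq 1+\frac{z_1-1}{2}+f-z_1-z_2=f-\frac{z_1}2-z_2+\frac12.
\]
With (\ref{eq-y}) this gives $d^c_{G'}(y)+2d^c_{G'}(v)\leq 2f+1$. By (\ref{eq-deg}) the left-hand side is at least $2f+2$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{local}]
A counterexample is a critical graph. Lemmas \ref{lem-nonext} and \ref{lem-ext} show that there is no critical graph of sufficiently large order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d_0:=n_0$, and let $G$ be connected with $d:=\delta^c(G)\geq d_0$. Suppose that $G$ has no proper path of length $\lfloor 3d/2\rfloor$. Let $W$ be the vertex set of a longest proper path, so that $|W|\leq 3d/2$.

Let $v$ be an end of any proper Hamilton path of $G[W]$. This path cannot be extended, so every edge from $v$ to $V(G)\setminus W$ has the color of the path edge at $v$. Therefore
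\[
d^c_{G[W]}(v)=d^c_G(v)\geq d\geq 2|W|/3.
\]
In particular $|W|>d\geq n_0$. By Theorem \ref{local}, there is a proper cycle with vertex set $W$.

If $W\neq V(G)$, then there is an edge $uw$ with $u\notin W$ and $w\in W$. One of the two cycle edges at $w$ has a color other than $c(uw)$. Starting with $uw$ and following the cycle along that edge gives a proper path with $|W|+1$ vertices, which is impossible. So $W=V(G)$, and $G$ has a proper Hamilton cycle.
\end{proof}

\section{Concluding remarks}

Our proof does not cover small color degrees. Lo \cite{Lo1} reports that Conjecture \ref{conj} holds when $\delta^c(G)\leq5$, so it remains open for the finitely many values $6\leq\delta^c(G)<d_0$. The constant $d_0$ that we obtain is very large, mainly because of Theorem \ref{thm-Erdos}. The deduction of Theorem \ref{main} from Theorem \ref{local} works for every $d\geq 2$, so a positive answer to the following question would settle the remaining values.

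\begin{question}
Does Theorem \ref{local} hold with $n_0=3$?
\end{question}

The count in the proof of Lemma \ref{lem-ext} is exact. The main obstacle to a small constant appears to be Claim \ref{claim2}, where ports with identical neighborhoods in the blow-up are needed to merge cycles.

\end{document}
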